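\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Rnon}{{\mathbb{R}^+_0}}
\newcommand{\opL}{\mathfrak{L}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Kern}{\mathcal{K}}
\newcommand{\Mot}{\mathrm{SE}(2)}
\numberwithin{equation}{section}

\begin{document}
\title[From Schwartz kernels to Schwartz multipliers]{From Schwartz kernels to Schwartz multipliers for sub-Laplacians on groups of polynomial growth: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a sub-Laplacian $\opL$ on a connected Lie group of polynomial growth that has the real line or the plane motion group as a quotient. Martini, Ricci and Tolomeo proved that a continuous function $F$ on $[0,\infty)$ is a Schwartz function if the convolution kernel of $F(\opL)$ is one. We give a short proof of this theorem. The spectral and asymptotic analysis of Mathieu operators in the original argument is replaced by an elementary induction on a Riccati equation.
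\end{abstract}

\maketitle

\section{Introduction}

On the real line, a function $F$ is recovered from the convolution kernel $K$ of $F(-\partial_x^2)$ by the cosine transform
\begin{equation}\label{eq:cosine}
F(\lambda)=\int_\RR K(x)\cos(\sqrt\lambda\,x)\,dx,\qquad \lambda\ge0.
\end{equation}
The eigenfunctions $\cos(\sqrt\lambda\,x)$ are smooth in $\lambda$ up to $\lambda=0$, and their $\lambda$-derivatives grow polynomially. For this reason $F$ is a Schwartz function whenever $K$ is. Analogues of this fact have been studied for Gelfand pairs (see \cite{ADR} and the references there) and for commuting operators on stratified groups \cite{Calzi}. We are concerned with the case of one sub-Laplacian, with no assumption of symmetry or homogeneity.

Throughout, $G$ is a connected Lie group of polynomial growth and $\mu$ is a Haar measure on it. A sub-Laplacian is an operator $\opL=-\sum_jX_j^2$, where the $X_j$ are finitely many left-invariant vector fields generating the Lie algebra of $G$. It is nonnegative and essentially self-adjoint on $C_c^\infty(G)\subseteq L^2(G)$ \cite{NS}. We write $\Kern_{F(\opL)}$ for the convolution kernel of $F(\opL)$, so that $F(\opL)f=f*\Kern_{F(\opL)}$ for $f\in C_c^\infty(G)$. A function on $\Rnon=[0,\infty)$ belongs to $\Sz(\Rnon)$ if it extends to a Schwartz function on $\RR$.

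By a theorem going back to Hulanicki \cite{Hul} (see \cite[Proposition 4.2.1]{Mar} for this generality), $F\in\Sz(\Rnon)$ implies $\Kern_{F(\opL)}\in\Sz(G)$. Our purpose is to give a simpler proof of the following converse and of its corollary, which are \cite[Theorem 1.2 and Corollary 1.3]{MRT}. Here $\Mot=\CC\rtimes\TT$ is the plane motion group.

\begin{thm}[Martini, Ricci and Tolomeo]\label{thm:main}
Suppose that $\RR$ or $\Mot$ is a quotient of $G$, and let $\opL$ be any sub-Laplacian on $G$. Then every continuous $F:\Rnon\to\CC$ with $\Kern_{F(\opL)}\in\Sz(G)$ belongs to $\Sz(\Rnon)$.
\end{thm}

\begin{cor}\label{cor:main}
The conclusion of Theorem \ref{thm:main} holds if $G$ is solvable and noncompact.
\end{cor}

The only earlier proof that we know is the one in \cite{MRT}. It transfers the problem to the quotient and, for $\Mot$, evaluates $F$ at the lowest eigenvalue of a Mathieu operator $-\partial_t^2+qV(t)$. Most of the work goes into controlling this eigenvalue and its eigenfunction as $q\to\infty$ \cite[Section 7]{MRT}. Their $q$-derivatives are estimated through a spectral gap, which brings in the higher eigenvalues. These are studied by oscillation and comparison theorems, the minimax principle, and a compactness argument proving convergence to the harmonic oscillator. The virial theorem then gives the estimate needed to invert the dependence of the eigenvalue on $q$.

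We keep from \cite{MRT} the idea of using the ground state, but we need none of this analysis. We take the eigenvalue $\lambda$ as the independent variable and define $q(\lambda)$ by a first-order differential equation, so there is nothing to invert. The ground state is monotone between its maximum and its minimum, and this observation takes the place of the spectral gap. The outcome is a direct analogue of \eqref{eq:cosine}, in which $\tau$ denotes a word length on $G$.

\begin{prp}\label{prp:inversion}
Let $G$ and $\opL$ be as in Theorem \ref{thm:main}. There is a smooth function $(\lambda,g)\mapsto\varphi_\lambda(g)$ on $\Rnon\times G$ such that
\begin{equation}\label{eq:growth}
|\partial_\lambda^n\varphi_\lambda(g)|\lesssim_n(1+\lambda)^{3n}(1+\tau(g))^{2n}\qquad(n\in\NN),
\end{equation}
and such that, for every continuous $F:\Rnon\to\CC$ with $\Kern_{F(\opL)}\in L^1(G)$,
\begin{equation}\label{eq:inversion}
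F(\lambda)=\int_G\Kern_{F(\opL)}(g)\,\varphi_\lambda(g^{-1})\,d\mu(g)\qquad(\lambda\ge0).
\end{equation}
\end{prp}

Theorem \ref{thm:main} follows by differentiating under the integral sign, and comes with the explicit estimate \eqref{eq:final} below. As the integral is over $G$ itself, we do not have to push Schwartz functions forward to a quotient. Whitney's theorem on even functions is not needed either. An inversion formula of the same shape, valid almost everywhere, appears in \cite[Proposition 4.1]{MRT}. Its integral kernel is a different one and can be discontinuous in $\lambda$ \cite[Proposition 4.3]{MRT}. We do not consider the separate question, also studied in \cite{MRT}, of removing the continuity assumption on $F$.

The tools that we use are classical. The equation defining $q(\lambda)$ is the Feynman--Hellmann formula. The recursion obtained by differentiating the Riccati equation is that of logarithmic perturbation theory \cite{Pekar,AA}. Our contribution is to combine these with monotonicity to obtain bounds for all $\lambda\ge0$. The passage to representations rests on a special case of a result of Ludwig and M\"uller \cite[Proposition 2.1]{LM}, which is quoted in \cite{MRT} and which we prove for completeness.

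\subsection*{Structure of the paper}
Section \ref{s:groups} contains the definitions, the result on representations, and the deduction of Corollary \ref{cor:main} from Theorem \ref{thm:main}. Proposition \ref{prp:inversion} and Theorem \ref{thm:main} are proved in Section \ref{s:proof}. The one fact that we need about the Mathieu equation is proved in Section \ref{s:mathieu}, which is independent of the other sections.

\subsection*{Notation}
$\TT$ is the unit circle in $\CC$, and $\NN$ contains $0$. We write $A\lesssim_nB$ if $A\le CB$ with a constant $C$ depending only on $n$ and on the fixed data. Derivatives at the endpoint of $\Rnon$ are one-sided.

\section{Groups of polynomial growth, representations and quotients}\label{s:groups}

Fix a compact symmetric neighbourhood $U$ of the identity and put $\tau(g)=\min\{k\in\NN:g\in U^k\}$, so that $\tau(g^{-1})=\tau(g)$. Polynomial growth means that $\mu(U^k)$ is bounded by a polynomial in $k$. It implies that $G$ is unimodular \cite{Gui}. The Schwartz class $\Sz(G)$ consists of the smooth functions $f$ such that $(1+\tau)^NWf\in L^1(G)$ for every $N\in\NN$ and every left-invariant differential operator $W$. Convolution is given by
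\[
f*k(g)=\int_Gf(gh^{-1})\,k(h)\,d\mu(h),
\]
and left-invariant differential operators act on the second factor.

Suppose that $F$ is continuous and $\Kern_{F(\opL)}\in L^1(G)$. Being closed, $F(\opL)$ is then convolution with $\Kern_{F(\opL)}$ on all of $L^2(G)$. In particular $F$ is bounded on the spectrum of $\opL$.

The next lemma is the special case of \cite[Proposition 2.1]{LM} mentioned above. The proof is the usual transference by F{\o}lner sets (cf.\ \cite{CW}), used here to produce a Weyl sequence.

\begin{lem}\label{lem:transfer}
Let $F:\Rnon\to\CC$ be continuous, with $K=\Kern_{F(\opL)}\in L^1(G)$. Let $\rho$ be a unitary representation of $G$ on $\Hilb$, and let $v$ be a smooth vector with $d\rho(\opL)v=\lambda v$, where $\lambda\ge0$. Then
\[
\rho(K)v:=\int_GK(g)\,\rho(g^{-1})v\,d\mu(g)=F(\lambda)v.
\]
\end{lem}

\begin{proof}
For each $n\ge1$ there is $k_n\ge1$ with $\mu(U^{k_n+n})\le(1+1/n)\mu(U^{k_n})$, since otherwise the growth would be exponential. Let $\xi_n$ be the characteristic function of $U^{k_n}$, normalised in $L^2(G)$. Then $\|\xi_n(\cdot\,h^{-1})-\xi_n\|_2^2\le2/n$ for $h\in U^n$. By Minkowski's inequality and dominated convergence,
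\begin{equation}\label{eq:folner}
\|(\xi_n\Phi)*k-\xi_n(\Phi*k)\|_2\le\|\Phi\|_\infty\int_G|k(h)|\,\|\xi_n(\cdot\,h^{-1})-\xi_n\|_2\,d\mu(h)\to0
\end{equation}
for every $k\in L^1(G)$ and every bounded continuous $\Phi$ with values in $\CC$ or $\Hilb$. Take $\eta\in C_c^\infty(G)$ of integral $1$ and set $\chi_n=\xi_n*\eta\in C_c^\infty(G)$. Applying \eqref{eq:folner} with $\Phi=1$ and $k=\eta,X_j\eta,\opL\eta$, we see that $\chi_n-\xi_n$, $X_j\chi_n$ and $\opL\chi_n$ tend to $0$ in $L^2(G)$.

Now let $\Phi(g)=\rho(g)v$, and let operators on $L^2(G)$ act componentwise on $L^2(G;\Hilb)$. The functions $\Phi$ and $X_j\Phi$ are bounded and $\opL\Phi=\lambda\Phi$, so
\[
(\opL-\lambda)(\chi_n\Phi)=(\opL\chi_n)\Phi-2\sum_j(X_j\chi_n)X_j\Phi\to0\quad\text{in }L^2(G;\Hilb).
\]
For each $\epsilon>0$ there is $C_\epsilon$ such that $|F(s)-F(\lambda)|\le\epsilon+C_\epsilon|s-\lambda|$ on the spectrum of $\opL$. The spectral theorem therefore gives $(F(\opL)-F(\lambda))(\chi_n\Phi)\to0$. As $F(\opL)$ is bounded, we may replace $\chi_n$ by $\xi_n$ here, and \eqref{eq:folner} yields
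\[
\|\xi_n(\Phi*K-F(\lambda)\Phi)\|_2\to0.
\]
But $\Phi*K(g)=\rho(g)\rho(K)v$, so this norm equals $\|\rho(K)v-F(\lambda)v\|$ for every $n$.
\end{proof}

The following result, which is \cite[Proposition 2.3]{MRT}, serves only to deduce Corollary \ref{cor:main} from Theorem \ref{thm:main}. As in \cite{MRT}, we use the splitting theorem \cite[Chapter III, Theorem 2.3]{Hoch}: if $A\cong\RR^d$ is a closed normal subgroup of a Lie group $Q$ and $Q/A$ is compact, then $Q=A\rtimes T$ for a compact subgroup $T$.

\begin{prp}
A noncompact connected solvable Lie group has $\RR$ or $\Mot$ as a quotient.
\end{prp}

\begin{proof}
Choose a noncompact quotient $Q$ of least dimension. Then $Q/N$ is compact for every closed normal subgroup $N$ of positive dimension. In particular no such $N$ is compact.

The closure of the last nontrivial term of the derived series of $Q$ is connected, abelian and normal. Its maximal torus is also normal in $Q$, hence trivial, so this closure is a vector group. Let $A$ be a minimal nonzero subspace of it that is invariant under conjugation by $Q$. The group $Q/A$ is compact, connected and solvable, hence a torus. Thus $Q=A\rtimes T$, where $T$ is a torus acting irreducibly on $A$. Either $A\cong\RR$ with the trivial action, or $A\cong\CC$ and $T$ acts through a surjective character $\chi:T\to\TT$. Accordingly, $(a,t)\mapsto a$ maps $Q$ onto $\RR$, or $(a,t)\mapsto(a,\chi(t))$ maps $Q$ onto $\Mot$.
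\end{proof}

\section{\texorpdfstring{Eigenfunctions lifted from $\RR$ and $\Mot$}{Eigenfunctions lifted from R and SE(2)}}\label{s:proof}

Let $\psi$ be the entire function with $\psi(s)=\cos\sqrt s$ for $s\ge0$. Each derivative of $\psi$ is bounded on $\Rnon$, since for $s\ge1$ it is a linear combination of functions $s^{-k/2}e^{\pm i\sqrt s}$ with $k\in\NN$.

\begin{proof}[Proof of Proposition \ref{prp:inversion}]
If $\alpha>0$ and $\varphi_\lambda$ has the required properties for $\alpha\opL$, then $\varphi_{\alpha\lambda}$ has them for $\opL$. So we are free to rescale $\opL$.

\smallskip
\emph{The quotient $\RR$.} Let $x:G\to\RR$ be the quotient map. The functions $X_jx$ are constants, not all zero, and we rescale so that $\sum_j(X_jx)^2=1$. The characters $e^{\pm i\sqrt\lambda\,x}$ are then eigenfunctions of $\opL$ with eigenvalue $\lambda$. Applying Lemma \ref{lem:transfer} to both and averaging, we get \eqref{eq:inversion} with $\varphi_\lambda=\psi(\lambda x^2)$. Since $|x|\le\tau\max_U|x|$, \eqref{eq:growth} holds too.

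\smallskip
\emph{The quotient $\Mot$.} Write the quotient map as $p=(z,e^{i\theta})$, where $z:G\to\CC$ and $\theta:G\to\RR/2\pi\ZZ$ satisfy
\begin{equation}\label{eq:law}
z(gh)=z(g)+e^{i\theta(g)}z(h),\qquad\theta(gh)=\theta(g)+\theta(h).
\end{equation}
In particular $|z|$ is subadditive, so $|z|\le\tau\max_U|z|$. Let $a_j\in\RR$ and $b_j\in\CC$ be the values of $X_j\theta$ and $X_jz$ at the identity. The $dp(X_j)$ generate the Lie algebra of $\Mot$, so neither $(a_j)_j$ nor $(b_j)_j$ is zero, whichever quotient map $p$ is used.

We first normalise these coefficients (cf.\ \cite[Proposition 3.4]{MRT}). Rescale $\opL$ so that $\sum_ja_j^2=1$. For $c\in\CC$ and $\gamma\in\CC\setminus\{0\}$, replacing $z$ by $\gamma\,(z+c(e^{i\theta}-1))$ preserves \eqref{eq:law} and the surjectivity of $p$, and replaces $b_j$ by $\gamma(b_j+ica_j)$. Taking $c=i\sum_ja_jb_j$ and then choosing the modulus and argument of $\gamma$, we arrange that
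\begin{equation}\label{eq:normal}
\sum_ja_j^2=1,\qquad\sum_ja_jb_j=0,\qquad\sum_j|b_j|^2=2,\qquad\sum_jb_j^2=-2\beta
\end{equation}
with $\beta\ge0$. By the triangle inequality, $\beta\le1$.

For $r\in\RR$, it follows from \eqref{eq:law} that
\[
\rho_r(g)f(t)=e^{ir\Re(e^{it}z(g))}f(t+\theta(g))
\]
is a unitary representation of $G$ on $L^2(\RR/2\pi\ZZ)$. Smooth functions are smooth vectors, and $d\rho_r(X_j)=a_j\partial_t+ir\Re(e^{it}b_j)$. From \eqref{eq:normal} and the identity $2(\Re\zeta)^2=|\zeta|^2+\Re(\zeta^2)$ we obtain
\[
d\rho_r(\opL)=-\partial_t^2+r^2(1-\beta\cos2t).
\]

Let $q(\lambda)$ and $u_\lambda$ be given by Proposition \ref{prp:mathieu} below. For $r=\pm\sqrt{q(\lambda)}$ we have $d\rho_r(\opL)u_\lambda=\lambda u_\lambda$, so Lemma \ref{lem:transfer} gives
\[
\int_G\Kern_{F(\opL)}(g)\,\rho_r(g^{-1})u_\lambda\,d\mu(g)=F(\lambda)u_\lambda.
\]
The integral converges in $C(\RR/2\pi\ZZ)$, so we may evaluate it at $t=0$, where $u_\lambda(0)=1$. Averaging over the two signs of $r$, we get \eqref{eq:inversion} with
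\[
\varphi_\lambda=\psi\big(q(\lambda)x^2\big)\,u_\lambda(\theta),\qquad x=\Re z.
\]
For $n\ge1$, the $n$th $\lambda$-derivative of the first factor is a linear combination of terms
\[
\psi^{(l)}\big(q(\lambda)x^2\big)\,x^{2l}\,q^{(n_1)}(\lambda)\cdots q^{(n_l)}(\lambda),\qquad n_i\ge1,\quad n_1+\dots+n_l=n.
\]
Since $\psi^{(l)}$ is bounded on $\Rnon$, $|x|\lesssim\tau$ and $0<u_\lambda\le1$, the estimate \eqref{eq:growth} follows from \eqref{eq:bounds} and the Leibniz rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $m\in\NN$ put
\[
F_m(\lambda)=(1+\lambda)^mF(\lambda),\qquad K_m=(1+\opL)^m\Kern_{F(\opL)}\in\Sz(G).
\]
If $f\in C_c^\infty(G)$, then $f*K_m$ and $(1+\opL)(f*K_m)=f*K_{m+1}$ are both in $L^2(G)$. By essential self-adjointness, $f*K_m$ is in the domain of the closure of $\opL$. Induction on $m$ now shows that $K_m$ is the kernel of $F_m(\opL)$.

Apply \eqref{eq:inversion} to $F_m$. By \eqref{eq:growth} we may differentiate under the integral sign, so $F_m$ is smooth on $\Rnon$ and $|F_m^{(n)}(\lambda)|\lesssim_n(1+\lambda)^{3n}\|(1+\tau)^{2n}K_m\|_1$. As $F=(1+\lambda)^{-m}F_m$, the Leibniz rule gives
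\begin{equation}\label{eq:final}
|F^{(n)}(\lambda)|\lesssim_{m,n}(1+\lambda)^{3n-m}\,\big\|(1+\tau)^{2n}(1+\opL)^m\Kern_{F(\opL)}\big\|_1
\end{equation}
for all $m,n\in\NN$. Thus every derivative of $F$ decreases rapidly. By Borel's lemma, $F$ has a smooth extension to $\RR$ vanishing on $(-\infty,-1]$, and this extension is a Schwartz function.
\end{proof}

\section{Appendix: The ground state of the Mathieu equation}\label{s:mathieu}

Fix $\beta\in[0,1]$ and let
\[
V(t)=1-\beta\cos2t=1-\beta+2\beta\sin^2t.
\]
The function $V$ is even about $0$ and about $\pi/2$. On $I=[0,\pi/2]$ it is nondecreasing and satisfies $(2t/\pi)^2\le\sin^2t\le V(t)\le2$. In this section a prime denotes $\partial_t$ and a dot denotes $\partial_\lambda$. From the theory of differential equations we use only existence, uniqueness, continuation and smooth dependence on parameters for initial value problems.

\begin{prp}\label{prp:mathieu}
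There are smooth functions $q:\Rnon\to\Rnon$ and $(\lambda,t)\mapsto u_\lambda(t)$ on $\Rnon\times\RR$ such that $u_\lambda$ is $\pi$-periodic, $0<u_\lambda\le u_\lambda(0)=1$,
\[
-u_\lambda''+q(\lambda)Vu_\lambda=\lambda u_\lambda,
\]
and, for every $n\ge1$,
\begin{equation}\label{eq:bounds}
|q^{(n)}(\lambda)|+\|\partial_\lambda^nu_\lambda\|_\infty\lesssim_n(1+\lambda)^{3n}.
\end{equation}
\end{prp}

\begin{proof}
\emph{Construction.} For $(q,\lambda)\in\RR^2$, let $y_{q,\lambda}$ be the solution of $y''=(qV-\lambda)y$ with $y(0)=1$ and $y'(0)=0$. Define $q(\lambda)$ by
\begin{equation}\label{eq:FH}
\dot q=\frac{\int_Iy_{q,\lambda}^2\,dt}{\int_IVy_{q,\lambda}^2\,dt},\qquad q(0)=0.
\end{equation}
The right-hand side is smooth and positive on $\RR^2$. So there is a smooth solution $q\ge0$ on a maximal interval $[0,\Lambda)$. For $\lambda$ in this interval, set $u=u_\lambda=y_{q(\lambda),\lambda}$. By uniqueness, $u$ and $u'$ have no common zero.

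Differentiating $u''=(qV-\lambda)u$ in $\lambda$ gives
\[
(u\dot u'-u'\dot u)'=(\dot qV-1)u^2.
\]
By \eqref{eq:FH}, the right-hand side has integral zero over $I$. As $\dot u=\dot u'=0$ at $t=0$, we get $u\dot u'-u'\dot u=0$ at $t=\pi/2$. This says that the direction of the nonzero vector $(u(\pi/2),u'(\pi/2))$ does not depend on $\lambda$. Since $u_0\equiv1$, we conclude that $u'(\pi/2)=0$ for all $\lambda$. By uniqueness again, $u$ is even about $0$ and about $\pi/2$, hence $\pi$-periodic.

The minimum of $u_\lambda$ is continuous in $\lambda$ and equals $1$ at $\lambda=0$. It is never $0$, because $u'$ vanishes at a minimum point. Therefore $u>0$. By symmetry, it is enough to work on $I$ from now on.

\smallskip
\emph{Monotonicity.} The sign of $u''$ is that of the nondecreasing function $qV-\lambda$. So, for some $t_0\in I$, $u'$ is nonincreasing on $[0,t_0]$ and nondecreasing on $[t_0,\pi/2]$. Since $u'$ vanishes at both endpoints,
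\begin{equation}\label{eq:monotone}
u'\le0\quad\text{and}\quad0<u\le1\quad\text{on }I.
\end{equation}
It follows that $u''\ge-\lambda$, whence $u(t)\ge1-\lambda t^2/2\ge1/2$ for $0\le t\le(1+\lambda)^{-1/2}$. As $V(t)\ge(2t/\pi)^2$, we obtain $\int_IVu^2\,dt\gtrsim(1+\lambda)^{-3/2}$, and \eqref{eq:FH} gives
\begin{equation}\label{eq:first}
0<\dot q\lesssim(1+\lambda)^{3/2}.
\end{equation}
In particular $q$ cannot blow up at a finite value of $\lambda$, so $\Lambda=\infty$.

\smallskip
\emph{Higher derivatives.} The function $w=u'/u$ vanishes at both endpoints of $I$ and satisfies the Riccati equation $w'+w^2=qV-\lambda$. Put $w_n=\partial_\lambda^nw$. Differentiating the equation $n\ge1$ times in $\lambda$ and multiplying by $u^2$, we find
\begin{equation}\label{eq:recursion}
(u^2w_n)'=u^2\,(q^{(n)}V-R_n),
\end{equation}
where
\[
R_1=1,\qquad R_n=\sum_{k=1}^{n-1}\binom nkw_kw_{n-k}\quad(n\ge2).
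\]
Integration of \eqref{eq:recursion} over $I$ gives $q^{(n)}\int_IVu^2\,dt=\int_IR_nu^2\,dt$. Hence $|q^{(n)}|\le\dot q\,\|R_n\|_\infty$ by \eqref{eq:FH}. Integration over $[t,\pi/2]$ gives
\[
w_n(t)=\int_t^{\pi/2}\frac{u(s)^2}{u(t)^2}\,\big(R_n(s)-q^{(n)}V(s)\big)\,ds,
\]
and the quotient in this integral is at most $1$ by \eqref{eq:monotone}. Together with \eqref{eq:first}, these two facts show that
\[
|q^{(n)}|+\|w_n\|_\infty\lesssim(1+\lambda)^{3/2}\|R_n\|_\infty.
\]
Since $R_n$ involves only $w_1,\dots,w_{n-1}$, induction on $n$ yields
\[
\|R_n\|_\infty\lesssim_n(1+\lambda)^{3n-3},\qquad|q^{(n)}|+\|w_n\|_\infty\lesssim_n(1+\lambda)^{3n-3/2}.
\]
Finally, $u(t)=\exp\int_0^tw\,ds$. So $\partial_\lambda^nu(t)$ is a linear combination of products $u(t)\prod_i\int_0^tw_{n_i}\,ds$ with $n_i\ge1$ and $\sum_in_i=n$. As $0<u\le1$, this proves \eqref{eq:bounds}.
\end{proof}

\begin{thebibliography}{99}

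\bibitem{AA}
Y. Aharonov and C. K. Au, \emph{New approach to perturbation theory}, Phys. Rev. Lett. \textbf{42} (1979), 1582--1585.

\bibitem{ADR}
F. Astengo, B. Di Blasio and F. Ricci, \emph{Schwartz correspondence for real motion groups in low dimensions}, arXiv:2402.10848.

\bibitem{Calzi}
M. Calzi, \emph{Spectral multipliers on $2$-step stratified groups, I and II}, arXiv:1903.00406 and arXiv:1903.01164.

\bibitem{CW}
R. R. Coifman and G. Weiss, \emph{Transference methods in analysis}, CBMS Regional Conference Series in Mathematics, vol.~31, Amer. Math. Soc., Providence, 1977.

\bibitem{Gui}
Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem{Hoch}
G. Hochschild, \emph{The structure of Lie groups}, Holden-Day, San Francisco, 1965.

\bibitem{Hul}
A. Hulanicki, \emph{A functional calculus for Rockland operators on nilpotent Lie groups}, Studia Math. \textbf{78} (1984), 253--266.

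\bibitem{LM}
J. Ludwig and D. M\"uller, \emph{Sub-Laplacians of holomorphic $L^p$-type on rank one $AN$-groups and related solvable groups}, J. Funct. Anal. \textbf{170} (2000), 366--427.

\bibitem{Mar}
A. Martini, \emph{Algebras of differential operators on Lie groups and spectral multipliers}, PhD thesis, Scuola Normale Superiore, Pisa, 2010, arXiv:1007.1119.

\bibitem{MRT}
A. Martini, F. Ricci and L. Tolomeo, \emph{Convolution kernels versus spectral multipliers for sub-Laplacians on groups of polynomial growth}, J. Funct. Anal. \textbf{277} (2019), 1603--1638. Results are numbered as in arXiv:1805.04189.

\bibitem{NS}
E. Nelson and W. F. Stinespring, \emph{Representation of elliptic operators in an enveloping algebra}, Amer. J. Math. \textbf{81} (1959), 547--560.

\bibitem{Pekar}
V. S. Pekar, \emph{Perturbation theory for one-dimensional Schr\"odinger equations that can be used in a region where the wave function is small}, Teoret. Mat. Fiz. \textbf{9} (1971), 440--444.

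\end{thebibliography}

\end{document}
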